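# Compact surfaces of genus one with prescribed, almost constant mean curvature: sharp non-existence near Delaunay tori and existence without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H(X)=1+A(X/|X|)|X|^{-\beta}+\dots$ at infinity. Caldiroli, Iacopetti and Musso proved that no surface of mean curvature $H$ lies within weighted distance $O(n^{-\beta})$ of a Delaunay torus with $n$ lobes and small necks. We determine the true size of this empty neighbourhood. For $\beta>2$ it does not shrink with $n$. For $\beta\le2$, if the expansion of $H$ can be differentiated, its radius is at least of order $1/\log n$, except for one value of $A$. This order is attained, and the exception is real. We also prove that if $A$ is a negative constant, then embedded tori of mean curvature $H$ exist for every $\beta>0$ and every large number of lobes, with no symmetry assumption on $H$.

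## 1. Introduction and main results

This paper concerns closed surfaces of genus one in $\mathbb R^3$ whose mean curvature is a given function $H$ close to $1$. When $H\equiv1$, no such surface is embedded, by Alexandrov's theorem [1]. For non-constant $H$ the question belongs to Problem 59 of Yau [17]. Embedded surfaces of almost constant mean curvature are close to arrays of tangent spheres [10], so the natural candidates are necklaces of spheres joined by thin necks.

Let $\beta>0$, $A\in C(\mathbb S^2)$ and $W(X)=A(X/|X|)|X|^{-\beta}$. We consider $H\in C^1(\mathbb R^3)$ such that, as $|X|\to\infty$,
$$H=1+W+o(|X|^{-\beta}),\qquad \nabla H=O(|X|^{-\beta-1}).\tag{H1}$$
Sometimes we also require
$$A\in C^1(\mathbb S^2),\qquad \nabla H=\nabla W+o(|X|^{-\beta-1}).\tag{H2}$$

Two papers have addressed this problem. Caldiroli and Musso [9] stated the existence of embedded tori for radial $H$ with $A<0$ and $\beta<2$, with necks of order $n^{-\beta}/\log n$, where $n$ is the number of lobes. They suggested that the symmetry could be removed. Caldiroli, Iacopetti and Musso [8] later questioned the uniform linear estimate on which [9] rests. They proved non-existence theorems, and were led to suspect that Alexandrov's rigidity persists to some extent. Nothing from [9] is used here.

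We first describe the setting of [8]. For $a\in[-\frac12,\infty)\setminus\{0\}$ put $\gamma_a=a(1+a)$ and let
$$x_a''=(1+2\gamma_a)x_a-2x_a^3,\quad x_a(0)=1+a,\quad x_a'(0)=0,\qquad z_a'=x_a^2-\gamma_a,\quad z_a(0)=0.$$
Then $X_a(t,\theta)=(x_a\cos\theta,x_a\sin\theta,z_a)$ is a conformal parametrization of a Delaunay surface with mean curvature $1$ and neck radius $|a|$. It is an unduloid if $a<0$ and a nodoid if $a>0$. The function $x_a$ has period $2\tau_a$, over which $z_a$ increases by $2h_a>0$.

Let $R_\sigma$ be the rotation by the angle $\sigma$ about $\mathbf e_1$. Let $\omega(\sigma)=R_\sigma\mathbf e_2$, and let $\Gamma$ be the great circle traced by $\omega$. Throughout,
$$\varepsilon=\pi/n,\qquad \kappa=\varepsilon^\beta .$$
The *Delaunay torus* with $n$ lobes is
$$X_{n,a}=R_{\varepsilon z_a/h_a}\big(x_a\cos\theta,\ \varepsilon^{-1}h_a+x_a\sin\theta,\ 0\big),$$
and $N_{n,a}$ is its unit normal. For a function $\varphi$ on this torus set $|\varphi|_{m,a}=\sup x_a^{-1}\sum_{i\le m}|D^i\varphi|$. Fix any $a_0>0$ and define
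$$d_n=\inf\big\{|\varphi|_{1,a}:\ a\in[-\tfrac12,a_0]\setminus\{0\},\ \varphi\in C^2,\ X_{n,a}+\varphi N_{n,a}\text{ has mean curvature }H\big\},$$
with $\inf\emptyset=\infty$.

Theorem 1.1 of [8] assumes $A\in C^1$, $A(\mathbf e_2)\neq0$, and (H1) with a remainder $O(|X|^{-\beta-\nu})$, $\nu>0$. It excludes sequences of solutions with $n\to\infty$, $a\to0$, $|\varphi|_{2,a}\le Rn^{-\beta}$ and $[D^2\varphi]_\alpha\le Rn^{-\beta}$. For $\beta>1$, Theorem 1.2 of [8] reaches the radius $R_1/n$, with $R_1<\pi/(2+\sqrt2)$. Our first result enlarges these neighbourhoods.

**Theorem 1.1.** *Assume (H1). There is $\delta>0$ such that, for all large $n$:*

1. *$d_n\ge\delta$ if $\beta>2$;*
2. *$d_n\ge\delta n^{-\beta/2}$ if $\beta<2$ and $A\not\equiv0$ on $\Gamma$, and $d_n\ge\delta/n$ whenever $\beta>1$.*

*If (H2) also holds, then:*

3. *$d_n\ge\delta$ if $\nabla_{\mathbb S^2}A\not\equiv0$ on $\Gamma$;*
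4. *$d_n\ge\delta/\log n$ if $\beta\le2$ and $A\not\equiv A_\beta$ on $\Gamma$, where $A_\beta=0$ for $\beta<2$ and $A_2=-\frac13$.*

Parts 1 and 2 already contain [8, Theorem 1.1], under weaker assumptions on $H$. We need no bound on second derivatives of $\varphi$, and we do not assume $a\to0$.

Tori nevertheless exist. For $A\in C^2(\mathbb S^2)$ and $H\in C^2(\mathbb R^3)$ let
$$e(H)=\limsup_{|X|\to\infty}\sum_{i=0}^2|X|^{\beta+i}\,|D^i(H-1-W)(X)|.$$

**Theorem 1.2.** *Let $\beta>0$ and let $A\neq0$ be a constant. There is $\delta_0>0$ with the following property. If $e(H)\le\delta_0$, then for every large $n$ there is an immersed torus of mean curvature $H$, made of $n$ almost unit spheres joined by necks. It is embedded if $A<0$. If $e(H)=0$, its neck radii are $\big(\frac23\beta|A|+o(1)\big)\kappa$.*

No symmetry is assumed. Since $e(H)$ need not vanish, the theorem also covers non-constant coefficients that are $C^2$-close to a non-zero constant. So the rigidity suspected in [8] fails for $A<0$ and every $\beta>0$. The existence statement of [9] holds with a different neck size, for all $\beta$, and without symmetry.

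**Theorem 1.3.** *Let $H$ be radial, with $A\neq0$ constant, $\beta\le2$ and $e(H)=0$. Then for large $n$ there are solutions $X_{n,a}+\varphi N_{n,a}$ with $|\varphi|_{2,a}\le C/\log n$. If $\beta=2$ and $A=-\frac13$, they satisfy $|\varphi|_{2,a}=o(1/\log n)$.*

Thus part 4 of Theorem 1.1 is optimal. Neither exception in it can be dropped, because the last example also satisfies (H1) and (H2) with $A=0$ and any $\beta<2$.

For general $A$, the circle must be replaced by another curve. A *closed chain* is a pair of $2\pi$-periodic maps $p\colon\mathbb R\to\mathbb R^3\setminus\{0\}$ and $\lambda\colon\mathbb R\to\mathbb R\setminus\{0\}$ such that
$$|p'|=1,\qquad(\lambda p')'=\tfrac23\nabla W(p).\tag{1.1}$$
It is *non-degenerate* if the only periodic solutions of the linearized system are the multiples of $(p',\lambda')$.

**Theorem 1.4.** *Let $\beta>0$ and $A\in C^2(\mathbb S^2)$, and suppose that there is a non-degenerate closed chain $(p,\lambda)$. There is $\delta_0>0$ such that, if $e(H)\le\delta_0$, then for every large $n$ there is an immersed torus of mean curvature $H$, made of $n$ almost unit spheres arranged along $\varepsilon^{-1}p$. It is embedded if $\lambda<0$ and $p$ is a simple curve.*

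We do not settle existence for arbitrary $A$ of constant sign, and we do not claim that part 2 of Theorem 1.1 is optimal. In the cases covered only by our bound $\delta/n$, we do not recover the explicit constant of [8, Theorem 1.2].

The mechanism behind these results is as follows. The balance of forces makes the Delaunay parameter $b$ of a true solution close to $\frac23\beta A\kappa$. Its necks then lie on a circle of radius about $\varepsilon^{-1}(h_b-A\kappa-\varepsilon^2/3)$, while those of $X_{n,a}$ lie on a circle of radius $\varepsilon^{-1}h_a$. Since $\partial_bh_b\approx\log|b|$, the two radii agree only if $|a/b-1|$ is of order $|A+\varepsilon^{2-\beta}/3|/\log n$.

Several of our tools are known.

- The flux formula is that of Korevaar, Kusner and Solomon [14].
- Gluing with weighted norms and dislocations goes back to Kapouleas [13]; see also [3, 15].
- An equation of the form (1.1), with scalar curvature in place of $W$, was derived by Butscher [5] for chains of small constant mean curvature spheres in a 3-manifold, following [6]. See also [4] for prescribed mean curvature.
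- Removing the last obstructions by a variational argument is a standard device [16]. Symmetry was removed from a related Schrödinger problem in [12].

Related work treats annuli with fixed boundary [7] and symmetric necklaces in the liquid drop model [2, 11].

Section 2 collects facts on Delaunay surfaces. Section 3 describes solutions close to Delaunay tori, and Section 4 proves Theorem 1.1. Section 5 constructs necklaces up to finitely many conditions. Section 6 proves the other three theorems.

**Notation.** For an immersion $Y(t,\theta)$, the normal is $N_Y=Y_t\wedge Y_\theta/|Y_t\wedge Y_\theta|$, and the mean curvature $\mathfrak M(Y)$ is defined by $\Delta_YY=2\mathfrak M(Y)N_Y$. On spheres our normal points inwards. $\Pi$ is the projection onto the Fourier modes $1,\cos\theta,\sin\theta$. Indices $j$ run over $\mathbb Z/n\mathbb Z$, estimates are uniform in $j$, and $\sigma_j=(2j-1)\varepsilon$.

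## 2. Delaunay surfaces

### 2.1 Basic properties

We centre the surface at a neck by setting
$$y_b(s)=x_b(\tau_b+s),\qquad Z_b(s,\theta)=X_b(\tau_b+s,\theta)-h_b\mathbf e_3 .$$
On compact sets, $X_b$ depends smoothly on $b$ across $b=0$, and $X_0=(\operatorname{sech}t\cos\theta,\operatorname{sech}t\sin\theta,\tanh t)$ is the unit sphere. Likewise $|b|^{-1}Z_b$ is smooth in $b$ up to $b=0^\pm$, where it is a catenoid. Both facts follow from the differential equations.

**Lemma 2.1.** *As $b\to0$,*
$$\tau_b=\log\tfrac4{|b|}+o(1),\quad b\,\partial_b\tau_b=-1+o(1),\quad h_b=1+O(|b\log|b||),\quad\partial_bh_b=\log|b|+O(1).$$
*For fixed $L$, for $|s|\le\tau_b+L$ and for $i\ge0$,*
$$y_b(s)\asymp|b|e^{|s|},\qquad|D^iZ_b|+|D^i(b\,\partial_bZ_b)|\le C_i\,y_b .$$

*Proof.* By [8, Section 2], $\tau_b=K/(1+b)$ and $h_b=(1+b)E-bK$. Here $K$ and $E$ are the complete elliptic integrals with complementary modulus $|b|/(1+b)$. Their convergent expansions [18, §19.12] give the first line.

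Conformality gives $|y_b'|\le y_b$. Starting from $y_b(0)=|b|$ and from $y_b(\tau_b)=1+b$, we obtain the two bounds on $y_b$. The function $w=b\,\partial_by_b$ satisfies
$$w''-w=(2\gamma_b-6y_b^2)w+2b(1+2b)y_b,\qquad w(0)=|b|,\quad w'(0)=0 .$$
Since $\int_0^{\tau_b+L}(|b|+y_b^2)\,ds\le C$, Gronwall's lemma gives $|w|+|w'|\le Cy_b$. The third component of $Z_b$ is $\int_0^s(y_b^2-\gamma_b)$, so it obeys the same bounds. Higher derivatives are bounded by using the equations. $\square$

### 2.2 The Jacobi operator

Let $\rho(t)$ be a positive weight with Lipschitz logarithm. Call an immersion $X$, with normal $N$, *$\rho$-regular* if $|X_t\wedge X_\theta|\ge\rho^2/C$ and $|D^iX|\le C_i\rho$ for $i\ge1$. Dilating each unit strip by $1/\rho$ gives two facts.

**(G1)** Let $m\in\{1,2\}$, and suppose $\sum_{i\le m}|D^i(Y-X)|\le\eta\rho$ with $\eta$ small. By the inverse function theorem, away from the boundary $Y$ is a reparametrization of $X+\psi N$, with $\sum_{i\le m}|D^i\psi|\le C\eta\rho$. The change of parameters is $C\eta$-close to the identity.

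**(G2)** There is a universal smooth function $\Psi$ such that
$$\rho^2\big[\mathfrak M(X+\psi N)-\mathfrak M(X)\big]=\rho\,\Psi\big(\rho^{-1}(D^iX)_{1\le i\le3};\ \rho^{-1}(\psi,D\psi,D^2\psi)\big).$$
It vanishes when its second argument does, and it is affine in $D^2\psi$.

In particular, if $|\psi|+|D\psi|\le\eta y_b$, then
$$2y_b^2\big[\mathfrak M(Z_b+\psi N)-1\big]=\mathcal L_b\psi+O(\eta)\big(|\psi|+|D\psi|+|D^2\psi|\big),\tag{2.1}$$
where
$$\mathcal L_b=\Delta+V_b,\qquad V_b=2\big(y_b^2+\gamma_b^2y_b^{-2}\big)$$
is the Jacobi operator [8, Section 2]. On $X_0$ the corresponding operator is $\mathcal L_0=\Delta+2\operatorname{sech}^2t$.

For $m=0,2$ we use the norms
$$\|\psi\|_m=\sup_r\ \rho(r)^{-5/4}\,\|\psi\|_{W^{m,4}(\{|t-r|<1\})}.$$
Note that $|\psi|+|D\psi|\le C\|\psi\|_2\,\rho^{5/4}$.

**Lemma 2.2.** *Let $|b|$ be small and $\rho=y_b$. If $\psi\in W^{2,4}(\{|s|<\tau_b+1\})$ and $\Pi\psi=\Pi\psi_s=0$ at $s=0$, then*
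$$\|\psi\|_2\le C\big(\|\mathcal L_b\psi\|_0+\|\psi\|_{W^{2,4}(\{\tau_b<|s|<\tau_b+1\})}\big).$$

*Proof.* Put $f=\mathcal L_b\psi$. Each of the three low modes solves $u''-m^2u=f_m-V_bu$ with zero Cauchy data, where $m\in\{0,1\}$. The kernel in the variation of constants formula is $O(e^{|s-r|})$, and $\int V_b\,ds\le C$. Since $5/4>1$, Gronwall's lemma gives
$$|u|+|u'|\le C\|f\|_0\,y_b^{5/4}.\tag{2.2}$$

Next, $\max V_b=2(b^2+(1+b)^2)$, so $4-V_b\ge(7/5)^2$. Hence $U(s)=\|(1-\Pi)\psi(s,\cdot)\|_{L^2}$ satisfies, in the weak sense,
$$U''\ge(7/5)^2\,U-\|f(s,\cdot)\|_{L^2}.\tag{2.3}$$
By comparison,
$$U(s)\le C\int e^{-\frac75|s-r|}\|f(r,\cdot)\|_{L^2}\,dr+Ce^{-\frac75(\tau_b-|s|)}\max_\pm U(\pm(\tau_b+1)).$$
Since $7/5>5/4$, the right side is bounded by $y_b^{5/4}$ times the right side of the claimed inequality. Interior $W^{2,4}$ estimates on unit strips conclude the proof. $\square$

### 2.3 The flux

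Let $\nu$ be the unit conormal to a loop $t=\mathrm{const}$, pointing towards increasing $t$. For $h\in\mathbb R$ set
$$S(t)=\oint Y\wedge Y_\theta\,d\theta,\qquad\mathcal F(t;h)=\oint\nu\,|Y_\theta|\,d\theta-hS(t).$$
Both vectors are unchanged by translations of $Y$. By Stokes' theorem,
$$\mathcal F(t';h)-\mathcal F(t;h)=2\int_{\{t<\cdot<t'\}}(\mathfrak M(Y)-h)N_Y\,dA,\tag{2.4}$$
and the same holds for any two homologous loops. For $Y=X_b$ one finds $\mathcal F(t;1)=-2\pi\gamma_b\mathbf e_3$.

Suppose that numbers $H_j$ are attached to successive necks. Let $\mathcal F_j$ and $S_j$ be the above vectors at the $j$-th neck, with $h=H_j$. Call *lobe $j$* the part between necks $j$ and $j+1$. Then
$$\mathcal F_{j+1}-\mathcal F_j=2\int_{\text{lobe }j}(\mathfrak M(Y)-H_j)N_Y\,dA-(H_{j+1}-H_j)S_{j+1}.\tag{2.5}$$

## 3. Normal graphs over Delaunay tori

In Sections 3 and 4 we assume (H1). We consider a sequence of solutions $Y=X_{n,a}+\varphi N_{n,a}$ with $n\to\infty$ and $\eta:=|\varphi|_{1,a}\to0$. The parameter $a$ depends on $n$.

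The necks of $X_{n,a}$ are the loops $t=t_j:=(2j-1)\tau_a$, with centres $q_j^0=\varepsilon^{-1}h_a\omega(\sigma_j)$. Put $H_j=H(q^0_j)$. Since $h_a\asymp1$, near the torus we have $H=1+O(\kappa)$ and $\nabla H=O(\kappa\varepsilon)$.

Taylor expansion of the bending map, together with $|Z_a|\le Cy_a$, gives for $|s|\le\tau_a+6$
$$\sum_{i\le1}\big|D^i\big(Y(t_j+s,\theta)-q_j^0-R_{\sigma_j}Z_a(s,\theta)\big)\big|\le C(\eta+\varepsilon y_a)\,y_a.\tag{3.1}$$

**Lemma 3.1.** *One has $|a|\le C\kappa$. If (H2) holds, then $\nabla_{\mathbb S^2}A=0$ on $\Gamma$. In that case $A$ equals a constant $A_0$ on $\Gamma$, and*
$$a/\kappa\to\tfrac23\beta A_0,\qquad\mathcal F_{j+1}-\mathcal F_j=\tfrac{8\pi}3\kappa\varepsilon\big(\beta A_0\,\omega(\sigma_j)+o(1)\big).\tag{3.2}$$

*Proof.* By (3.1) at $s=0$,
$$\mathcal F_j=-2\pi\gamma_a\big(\omega'(\sigma_j)+o(1)\big).$$
By (2.5), $|\mathcal F_{j+1}-\mathcal F_j|\le C\kappa\varepsilon$. Summing over half of the lobes gives $|a|\le2|\gamma_a|\le C\kappa$.

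Consequently $h_a\to1$, and each lobe converges to a unit sphere, with area element dominated by $Cx_a^2$. On a unit sphere with inward normal, $\int(\xi\cdot Y)N_Y\,dA=-\frac{4\pi}3\xi$ for all $\xi\in\mathbb R^3$. So under (H2), formula (2.5) gives
$$\mathcal F_{j+1}-\mathcal F_j=-\tfrac{8\pi}3\kappa\varepsilon\big(\nabla W(\omega(\sigma_j))+o(1)\big).$$
Let $\lambda$ be a limit point of $a/\kappa$. Summing in $j$ yields
$$\lambda\big(\omega'(\sigma)-\omega'(0)\big)=\tfrac23\int_0^\sigma\nabla W(\omega)\qquad\text{for all }\sigma .$$
Hence $-\lambda\omega=\frac23\nabla W(\omega)=\frac23(\nabla_{\mathbb S^2}A-\beta A\omega)$, and the claims follow. $\square$

The next result replaces the bent reference surface by one straight Delaunay surface for each neck. The remaining error is $o(\kappa)$, however slowly $\eta$ tends to zero. Put $\eta_*=\eta+\kappa$.

**Proposition 3.2.** *There are $q_j\in\mathbb R^3$, $G_j\in SO(3)$ and $b_j\ne0$, with*
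$$|q_j-q_j^0|/|a|+|G_j-R_{\sigma_j}|+|b_j/a-1|\le C\eta_*,\tag{3.3}$$
*such that near the $j$-th neck $Y$ is a reparametrization of*
$$q_j+H_j^{-1}G_j(Z_{b_j}+\psi_jN),\qquad|s|\le\tau_{b_j}+5 .$$
*Set $v_j=G_j\mathbf e_3$ and $c_j^\pm=q_j\pm H_j^{-1}h_{b_j}v_j$. Then $\|\psi_j\|_2=o(\kappa)$ on $\{|s|<\tau_{b_j}+1\}$, and*
$$c_{j+1}^--c_j^+=o(\kappa),\qquad\mathcal F_j=-2\pi\gamma_{b_j}H_j^{-1}\big(v_j+o(\kappa)\big).\tag{3.4}$$

*Proof.* *Step 1: choice of the parameters.* Let $\xi\in\mathbb R^6$ be small. Its entries describe the translation $(q_j-q^0_j)/|a|$, two tilts of the axis, and $\log(b_j/a)$. By (3.1) and (G1), $Y$ is a graph $\psi$ over the corresponding surface. The vector
$$f(\xi)=|a|^{-1}(\Pi\psi,\Pi\psi_s)|_{s=0}\in\mathbb R^6$$
is continuous in $\xi$, and $f(\xi)=B\xi+O(|\xi|^2+\eta_*)$.

Up to signs, the columns of $B$ tend to the Cauchy data of the six Jacobi fields of the catenoid
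$$\tanh s,\qquad1-s\tanh s,\qquad\operatorname{sech}s\;e^{\pm i\theta},\qquad(\sinh s+s\operatorname{sech}s)\,e^{\pm i\theta}.$$
These data are linearly independent. By Brouwer's theorem, $f$ has a zero with $|\xi|\le C\eta_*$. This gives (3.3). By Lemma 2.1 and (G1), the function $\psi_j$ is defined on the stated domain, and $|\psi_j|+|D\psi_j|\le o(1)\,y_{b_j}$.

*Step 2: reduction to the bulges.* Since $H(Y)/H_j=1+O(\kappa\varepsilon)$, formula (2.1) gives
$$|\mathcal L_{b_j}\psi_j|\le C\kappa\varepsilon\,y_{b_j}^2+o(1)\big(|\psi_j|+|D\psi_j|+|D^2\psi_j|\big).$$
Put $\zeta_j=c^-_{j+1}-c_j^+$ and
$$M=\max_j\Big(|\zeta_j|+\sup_{||s|-\tau_{b_j}|\le3}|\psi_j|\Big)=o(1).$$
Interior estimates for small perturbations of the Laplacian bound $\psi_j$ in $W^{2,4}$ by $C(M+\kappa\varepsilon)$ on compact subsets of $\{||s|-\tau_{b_j}|<3\}$. Lemma 2.2 then gives, after absorbing the $o(1)$ term,
$$\|\psi_j\|_2\le C(M+\kappa\varepsilon).\tag{3.5}$$

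*Step 3: $M=o(\kappa)$.* Suppose that $M\ge c\kappa$ along a subsequence. Choose a lobe $j$ on whose bulge $|\zeta_j|+\sup|\psi_j|+\sup|\psi_{j+1}|\ge M/2$. Rotate so that $R_{\sigma_j}=I$. Use the coordinate $t=s-\tau_{b_j}$ for $\psi_j$, and $t=s+\tau_{b_{j+1}}$ for $\psi_{j+1}$.

Along a subsequence, $\zeta_j/M\to\zeta$. Also $\psi_j/M\to u^-$ locally uniformly on $\{t<3\}$, and $\psi_{j+1}/M\to u^+$ locally uniformly on $\{t>-3\}$. The limits satisfy
$$\mathcal L_0u^\pm=0,\qquad|u^\pm|\le Ce^{-5|t|/4}.$$
Thus $u^\pm$ solve $\Delta_{\mathbb S^2}u+2u=0$ on two overlapping spherical caps. Each extends across the pole of its cap, and vanishes there together with its gradient.

The signed distance of a point $y$ from the part $|t|\le5$ of $X_b$ has the form $1-|y|+b\,\mathfrak d(y,b)$, with $\mathfrak d$ smooth. We evaluate it at $H_jG_j^{-1}(Y-c_j^+)$ and at $H_{j+1}G_{j+1}^{-1}(Y-c_{j+1}^-)$. We have $b_{j+1}-b_j=o(\kappa)$, $H_{j+1}-H_j=o(\kappa)$ and $G_{j+1}-G_j=o(1)$. Therefore, at a given point of the surface with $|t|\le4$,
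$$\psi_{j+1}-\psi_j=\zeta_j\cdot X_0+o(M).\tag{3.6}$$
The two sets of coordinates of this point differ by $o(1)$. Hence $u^+-u^-=\zeta\cdot X_0$ on the overlap.

It follows that $u^-$ extends to a solution on the whole sphere, which is the restriction of a linear function. It vanishes with its gradient at a pole, so $u^-=0$. Then $u^+=\zeta\cdot X_0$, and the same argument gives $\zeta=0$. By (3.6), both $\psi_j/M$ and $\psi_{j+1}/M$ tend to zero uniformly on all of $\{|t|\le3\}$. This contradicts the choice of $j$.

*Step 4: the flux.* By (3.5), $|\psi_j|+|D\psi_j|=o(\kappa)|a|^{5/4}$ at $s=0$. This gives the second formula in (3.4) for the loop $s=0$. By (2.4), passing to the loop $t=t_j$ changes the flux by only $O(\kappa\varepsilon a^2)$. $\square$

**Lemma 3.3.** *Let $2\alpha_j$ be the angle between $v_j$ and $v_{j+1}$. Then*
$$(1+o(1))\,\alpha_j^2=\tfrac13\varepsilon^2-2A(\omega(\sigma_j))\kappa+(h_{b_j}+h_{b_{j+1}}-2h_a)+o(\kappa+\varepsilon^2),\tag{3.7}$$
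$$|h_{b_j}-h_a|\le C\eta_*\kappa\log n,\qquad(1-o(1))\varepsilon\le\max_j\alpha_j\le\varepsilon+C\eta_*.\tag{3.8}$$
*If (H2) holds, $\beta\le2$ and $A_0\ne0$, then*
$$\alpha_j^2=\varepsilon^2+o(\kappa).\tag{3.9}$$

*Proof.* By (3.3), $|q_{j+1}-q_j|=2\varepsilon^{-1}h_a\sin\varepsilon+o(\kappa)$. By (3.4), and since all the lengths $h_{b_j}$ are $1+O(\kappa\log n)$,
$$|q_{j+1}-q_j|=H_j^{-1}(h_{b_j}+h_{b_{j+1}})\cos\alpha_j+o(\kappa).$$
We also have $H_j=1+A(\omega(\sigma_j))\kappa+o(\kappa)$. Equating the two expressions gives (3.7).

The two upper bounds in (3.8) follow from (3.3), Lemma 2.1 and $|a|\le C\kappa$. For the lower bound, recall that $v_j=\omega'(\sigma_j)+o(1)$. The triangle inequality on $\mathbb S^2$, applied to four quarter turns, gives $\sum_j2\alpha_j\ge2\pi-o(1)$.

Finally assume (H2) and $A_0\neq0$. By (3.2), the increment $\mathcal F_{j+1}-\mathcal F_j$ is almost orthogonal to $\mathcal F_j$ and has length $(2+o(1))\varepsilon|\mathcal F_j|$. So (3.4) gives $\alpha_j=(1+o(1))\varepsilon+o(\kappa)$. This implies (3.9), because $\varepsilon^2\le\kappa$. $\square$

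## 4. Proof of Theorem 1.1

If one of the bounds fails, there is a sequence as in Section 3 for which $\eta$ is of smaller order than that bound.

**Part 1.** For $\beta>2$ we have $\kappa\log n=o(\varepsilon^2)$. Then (3.7) gives $\alpha_j^2=(\frac13+o(1))\varepsilon^2$ for all $j$, which contradicts (3.8).

**Part 2.** Let $\beta<2$ and $\eta=o(\kappa^{1/2})$. By (3.8), $\alpha_j^2$ and $h_{b_j}-h_a$ are $o(\kappa)$, and so is $\varepsilon^2$. Then (3.7) forces $A\equiv0$ on $\Gamma$.

Now let $\beta>1$ and $\eta=o(\varepsilon)$, so that $\eta_*$ and $\kappa\log n$ are $o(\varepsilon)$. Write $\bar\omega=\omega(\sigma_j+\varepsilon)$. By (3.3),
$$c_j^+=q_j^0+\omega'(\sigma_j)+o(\varepsilon)=\big(\varepsilon^{-1}h_a+\tfrac12\varepsilon\big)\bar\omega+o(\varepsilon).$$
On the other hand, $Y(t_j+\tau_a,\frac\pi2)=(\varepsilon^{-1}h_a+1)\bar\omega+o(\varepsilon)$. These two points are at distance $1-\varepsilon/2+o(\varepsilon)$. By Proposition 3.2 their distance is $1+O(\kappa)$, a contradiction.

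**Part 3.** This is contained in Lemma 3.1.

**Part 4.** Let $\eta=o(1/\log n)$, so that $h_{b_j}-h_a=o(\kappa)$. By Lemma 3.1, $A\equiv A_0$ on $\Gamma$. If $A_0=0$, then $\beta=2$ by hypothesis, and we conclude as in part 1. If $A_0\ne0$, then (3.7) and (3.9) give
$$\tfrac13\varepsilon^2+A_0\kappa=o(\kappa).$$
This means $A_0=A_\beta$, which is excluded. $\square$

## 5. Necklaces with prescribed mean curvature

From now on $e(H)\le\delta_0$. The symbol $o(1)$ denotes a quantity that is as small as we wish when $\delta_0$ is small and $n$ is large. If $e(H)=0$, it tends to zero as $n\to\infty$. In this sense
$$W_\varepsilon(p):=\kappa^{-1}\big(H(p/\varepsilon)-1\big)=W(p)+o(1)\quad\text{in }C^2_{\rm loc}(\mathbb R^3\setminus\{0\}).\tag{5.1}$$

### 5.1 The approximate surfaces

Fix $\Lambda>1$ and a small $\delta_1>0$. Our parameters are the sequences $P=(p_j,\lambda_j,G_j)_j$ in $\mathbb R^3\times\mathbb R\times SO(3)$ such that
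$$\Lambda^{-1}<|p_j|,|\lambda_j|<\Lambda,\qquad|G_{j+1}-G_j|<\delta_1 .$$
Put $q_j=p_j/\varepsilon$, $b_j=\kappa\lambda_j$ and $v_j=G_j\mathbf e_3$. Variations of $P$ are measured in the supremum norm. We write $O_1$ and $o_1$ for bounds that also hold for the first derivative in $P$.

Let $\tau=\log(1/\kappa)$. We glue $n$ copies of $\{|t|\le\tau\}\times\mathbb S^1$ end to end into a torus $\mathbb T$, and use the weight $\rho=e^{-|t|}$ on each copy. Fix a smooth non-decreasing function $\chi$ equal to $0$ for $t\le-1$ and to $1$ for $t\ge1$.

By Lemma 2.1, $\tau_b-\tau$ is bounded for the values of $b$ in question. So we can fix an odd function $\xi$, equal to $0$ on $[-1,1]$ and to $1$ for large $t$, such that
$$\phi_b(t)=t+(\tau_b-\tau)\xi(t)$$
has derivative at least $\frac12$. Given *dislocations* $\zeta_j\in\mathbb R^3$, define on the $j$-th copy
$$X^j(t,\theta)=q_j+h_{b_j}v_j+\chi(t)\zeta_j+G(t)\,X_{b(t)}\big(\phi_{b(t)}(t),\theta\big),$$
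where $b(t)=(1-\chi)b_j+\chi b_{j+1}$ and $G(t)=G_j\exp\big(\chi\log(G_j^{-1}G_{j+1})\big)$.

For $|t|\ge1$ this is an exact Delaunay surface. Near their common neck, $X^j$ and $X^{j+1}$ parametrize the same surface $G_{j+1}Z_{b_{j+1}}$, up to translations. Hence their differentials and their normal $N$ are smooth on $\mathbb T$. The pieces themselves join up exactly when
$$q_{j+1}-q_j=h_{b_j}v_j+h_{b_{j+1}}v_{j+1}+\zeta_j\qquad\text{for all }j.\tag{5.2}$$
We do not impose (5.2) yet. By Lemma 2.1, for small $\zeta_j$ the maps $X^j$ are uniformly $\rho$-regular, and $D^iX^j=O_1(\rho)$ for $i\ge1$.

### 5.2 The projected problem

Let $U=(\varphi,(\zeta_j),(\ell_j))$, where $\ell_j\in\mathbb R^3$ and $\varphi\in W^{2,4}(\mathbb T)$ satisfies $\Pi\varphi=\Pi\varphi_t=0$ on every neck $|t|=\tau$. Put
$$\|U\|=\|\varphi\|_2+\max|\zeta_j|+\max|\ell_j|.$$
On the $j$-th copy set $Y=X^j+\varphi N$ and
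$$\Phi(P,U)=\rho^2\big[\mathfrak M(Y)-H(Y)-\chi'\,\ell_j\cdot N\big].$$
We measure $\Phi$ in the norm $\|\cdot\|_0$, so the jumps of $H(Y)$ at the necks do no harm.

**Proposition 5.1.** *If $\delta_1$ is small, there is $C_0$ such that, for large $n$ and every $P$, the equation $\Phi(P,U)=0$ has exactly one solution with $\|U\|\le C_0\kappa$. This solution is $C^1$ in $P$, and $U=O_1(\kappa)$.*

*Proof.* *Step 1: size of the terms.* The function $\mathfrak M(X^j)-1$ is supported in $\{|t|\le1\}$. There it is smooth in $(b_j,b_{j+1},\zeta_j,G_j,G_{j+1})$. It vanishes when $b_j=b_{j+1}=0$ and $\zeta_j=0$, because then the image lies on a unit sphere. So it is $O_1(\kappa)$ when $\zeta_j=O(\kappa)$.

Next, $H(Y)-1=\kappa W_\varepsilon(p_j+\varepsilon(Y-q_j))=O_1(\kappa)$, and $\nabla H(Y)=O(\kappa\varepsilon)$. The remaining terms are controlled by (G2), using $\rho^2\le\rho^{5/4}$ and $\rho^{-1}(\rho^{5/4})^2\le\rho^{5/4}$. Altogether $\Phi$ is $C^1$, we have $\|\Phi(P,0)\|_0\le C\kappa$, and on any ball $\|U\|\le C_0\kappa$,
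$$\|\partial_P\Phi\|+\|\partial_U\Phi(P,U)-\partial_U\Phi(P,0)\|\le C(C_0)\,\kappa .$$
By the contraction principle and the implicit function theorem, it remains to show that $\partial_U\Phi(P,0)$ has a uniformly bounded inverse.

*Step 2: the model operator.* On each half lobe let $b$ be the parameter of the adjacent neck. Use $\phi_b(t)$ as the new coordinate, in which $x_b\asymp\rho$. This changes the norms by bounded factors. Multiply the equation by $2x_b^2/\rho^2$, and express $\zeta_j$ and $\ell_j$ in the frame $G_j$. Up to an error of norm $O(\delta_1+\kappa)$, the operator becomes
$$U\mapsto(\Delta+V)\varphi+\mathcal L_0(\chi\,\zeta_j\cdot N_0)-2\chi'\operatorname{sech}^2t\ \ell_j\cdot N_0 .$$
Here $N_0=-X_0$, and $V=2(x_b^2+\gamma_b^2x_b^{-2})$ on each half lobe. The last two terms contain only low modes. They are supported in $\{|t|\le1\}$, since $\mathcal L_0N_0=0$.

*Step 3: inversion.* Let $f$ be the right-hand side. On the high modes, $\Delta+V$ is negative definite, hence invertible. The weighted estimate follows from (2.3), applied to the periodic extension.

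For the low modes we work on one lobe. Integrate the ordinary differential equations from both necks, with zero Cauchy data, up to $t=0$. By (2.2), the solutions have norm $O(\|f\|_0+|\zeta_j|+|\ell_j|)$. The jump of their Cauchy data at $t=0$ is a vector in $\mathbb R^6$ of the form $J(\zeta_j,\ell_j)+O(\|f\|_0)$. As $n\to\infty$, the $6\times6$ matrix $J$ tends to the corresponding matrix $J_0$ for $\mathcal L_0$.

Suppose $J_0(\zeta,\ell)=0$. Then there is a low-mode function $\varphi$, supported in $\{|t|\le1\}$, such that $u=\varphi+\chi\,\zeta\cdot N_0$ satisfies
$$\mathcal L_0u=2\chi'\operatorname{sech}^2t\ \ell\cdot N_0 .$$
The function $u$ is smooth on the sphere. Testing with the Jacobi field $\ell\cdot N_0$ gives $\ell=0$. Then $u$ solves homogeneous ordinary differential equations and vanishes for $t<-1$. So $u\equiv0$, and hence $\zeta=0$.

Thus $J_0$ is invertible. Exactly one choice of $(\zeta_j,\ell_j)$ removes the jump, and it is $O(\|f\|_0)$. $\square$

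### 5.3 The balance of forces

For the solution just found, define $\mathcal F_j$ and $S_j$ as in Section 2.3, with $H_j=H(q_j)$. Put
$$F_j=2\int_{\text{lobe }j}\chi'(\ell_j\cdot N)N_Y\,dA .$$
Since $F_j\cdot\ell_j\ge c|\ell_j|^2$, we have $|\ell_j|\le C|F_j|$.

**Lemma 5.2.** *One has $\mathcal F_j=-2\pi b_jv_j+O_1(\kappa^2)$, and*
$$\mathcal F_{j+1}-\mathcal F_j=-\tfrac{8\pi}3\kappa\varepsilon\big(\nabla W(p_j)+o_1(1)\big)+F_j+\big(W_\varepsilon(p_{j+1})-W_\varepsilon(p_j)\big)O_1(\kappa^3).$$

*Proof.* On the neck, $DY=G_jDZ_{b_j}+O_1(\kappa^{9/4})$ and $DZ_{b_j}=O_1(\kappa)$. This gives the first formula, and also $S_j=O_1(\kappa^2)$.

By (5.1), on lobe $j$ we have
$$H(Y)-H_j=\kappa\varepsilon\big(\nabla W(p_j)\cdot(Y-q_j)+o_1(1)\big).$$
In view of (2.5), it suffices to show that
$$\iint(Y_t\wedge Y_\theta)\otimes(Y-q_j)\,dt\,d\theta=-\tfrac{4\pi}3I+o_1(1).$$
The integrand is $O_1(\rho^2)$. On compact sets of $t$, the map $Y-q_j$ approaches $v_j+G(t)X_0(\phi(t),\theta)$, where $\phi$ is the limit of $\phi_{b(t)}(t)$. This convergence holds in $C^1$, together with the derivative in $P$, uniformly in $P$. The limit map parametrizes a whole unit sphere. For it the integral equals $-\frac{4\pi}3I$, whatever $P$ is. Dominated convergence concludes the proof. $\square$

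## 6. Proof of Theorems 1.2, 1.3 and 1.4

For a closed chain, put $\varsigma=\operatorname{sign}\lambda$ and $T=|\lambda|p'$. Then $\mathbf z=(p,T)$ solves the Hamiltonian system
$$\mathbf z'=\mathcal V(\mathbf z):=\big(T/|T|,\ \tfrac23\varsigma\nabla W(p)\big).$$
If $A\neq0$ is constant, then $p=\omega$ and $\lambda=\frac23\beta A$ define a closed chain.

**Lemma 6.1.** *For this chain and every $\beta>0$, the periodic solutions of the linearized system are the infinitesimal rotations.*

*Proof.* Write the variations of $p$ and $\lambda$ as $u_1\mathbf e_1+u_2\omega+u_3\omega'$ and $\lambda u_4$. Since $\frac23\nabla W(p)=-\lambda|p|^{-\beta-2}p$, the linearization of (1.1) is
$$u_3'+u_2=0,\qquad u_1''+u_1=0,\qquad u_4'+u_2'=0,\qquad u_2''-u_3'-u_4=(\beta+1)u_2 .$$
Hence $u_2$ has mean zero, and $u_2''-(\beta-1)u_2$ is constant. Since $m^2+\beta-1>0$ for every integer $m\ne0$, we get $u_2=0$. Then $u_4=0$, $u_3$ is constant, and $u_1\in\operatorname{span}(\cos,\sin)$. $\square$

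**Proof of Theorems 1.2 and 1.4.** We treat both theorems at once, using a compact family of chains $\mathbf z^g=(p^g,T^g)$, $g\in\mathcal K$. Each chain carries a periodic frame $G^g(s)\in SO(3)$ with $G^g\mathbf e_3=(p^g)'$.

- For Theorem 1.2, take $\mathcal K=SO(3)$, $p^g=g\omega$ and $G^g(s)=gR_s$.
- For Theorem 1.4, take $\mathcal K=\mathbb R/2\pi\mathbb Z$ and $p^g=p(\cdot+g)$. The frames are the shifts of one fixed frame.

Let $(\partial_i)$ be a global basis of vector fields on $\mathcal K$, and put $\Xi_i=\partial_ip^g$. The $\Xi_i$ are linearly independent, and the $\partial_i\mathbf z^g$ span the periodic solutions of the linearized system. Choose $\Lambda$ to accommodate the family.

*Step 1: the discrete system.* Given $g$, points $p_j$ near $p^g(\sigma_j)$ and vectors $T_j$ near $T^g(\sigma_j)$, we define $P$ as follows. Set $\lambda_j=\varsigma|T_j|$. Let $G_j$ be $G^g(\sigma_j)$ followed by the shortest rotation that takes $(p^g)'(\sigma_j)$ to $T_j/|T_j|$. By Lemma 5.2,
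$$\widehat T_j:=-\varsigma\mathcal F_j/(2\pi\kappa)=T_j+o_1(1).$$
So, by the contraction principle in the supremum norm, we may use $\widehat T$ instead of $T$ as the independent variable. Write
$$\mathbf z_j=(p_j,\widehat T_j)=\mathbf z^g(\sigma_j)+w_j,\qquad\nabla_\varepsilon w_j=\frac{w_{j+1}-w_j}{2\varepsilon},\qquad\|w\|_*=\max|w_j|+\max|\nabla_\varepsilon w_j|.$$
We work in a small fixed ball $\|w\|_*\le r$. The component of $w$ along $p$ is denoted by $w^p$.

We impose (5.2), together with the conditions
$$F_j=-4\pi\varsigma\kappa\varepsilon\sum_i\mu_i\,\Xi_i(\sigma_j),\qquad\frac1n\sum_jw_j^p\cdot\Xi_i(\sigma_j)=0,\tag{6.1}$$
where the $\mu_i$ are new unknowns. By Lemmas 2.1 and 5.2 and Proposition 5.1, condition (5.2) and the first condition in (6.1) are equivalent to
$$\nabla_\varepsilon\mathbf z_j=\mathcal V(\mathbf z_j)+\Big(0,\sum_i\mu_i\Xi_i(\sigma_j)\Big)+\mathcal E_j(g,w).\tag{6.2}$$
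Here $\mathcal E$ and $\partial_w\mathcal E$ are $o(1)$, and $\partial_g\mathcal E$ is bounded. The norm $\|\cdot\|_*$ is what allows us to include in $\mathcal E$ both $v_{j+1}-v_j$ and the last term of Lemma 5.2.

*Step 2: solution for fixed $g$.* Consider the linear map
$$(w,\mu)\mapsto\Big(\nabla_\varepsilon w_j-\mathcal V'(\mathbf z^g(\sigma_j))w_j-\big(0,\textstyle\sum_i\mu_i\Xi_i(\sigma_j)\big),\ \ \frac1n\sum_jw_j^p\cdot\Xi_i(\sigma_j)\Big).$$
It acts between spaces of equal finite dimension. We claim that its inverse is bounded uniformly in $g$ and in large $n$.

If not, interpolate piecewise linearly and apply the Arzelà–Ascoli theorem. This yields a non-zero pair $(w,\mu)$, with $w$ periodic, such that
$$w'=\mathcal V'(\mathbf z^g)w+\Big(0,\sum_i\mu_i\Xi_i\Big),\qquad\int w^p\cdot\Xi_i=0 .$$
The system is Hamiltonian, so the symplectic product of $w$ with $\partial_l\mathbf z^g$ has derivative $\pm\sum_i\mu_i\,\Xi_i\cdot\Xi_l$. Integrating over a period gives $\mu=0$. Then $w$ is a combination of the $\partial_i\mathbf z^g$, and the orthogonality conditions give $w=0$. This proves the claim.

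Since $\nabla_\varepsilon\mathbf z^g-\mathcal V(\mathbf z^g)=O(\varepsilon)$, the contraction principle solves (6.1)–(6.2) uniquely in the ball, provided $r$ is small. The solution is $C^1$ in $g$, and
$$\|w\|_*+|\mu|=o(1),\qquad\|\partial_gw\|_*\le C .$$
Since (5.2) holds, we obtain immersed tori $Y_g\in W^{2,4}(\mathbb T;\mathbb R^3)$, depending in a $C^1$ way on $g$. On lobe $j$ they satisfy $\mathfrak M(Y_g)=H(Y_g)+\chi'\ell_j\cdot N$.

*Step 3: removal of the multipliers.* Choose a vector field $Q$ with $\operatorname{div}Q=H$, and set
$$\mathcal J(Y)=\int_{\mathbb T}\big(|Y_t\wedge Y_\theta|+2Q(Y)\cdot Y_t\wedge Y_\theta\big)\,dt\,d\theta .$$
Its first variation is $\mathcal J'(Y)\dot Y=-2\int(\mathfrak M(Y)-H(Y))\,\dot Y\cdot N_Y\,dA$. Let $g$ be a maximum point of $\mathcal J(Y_g)$ on $\mathcal K$.

On lobe $j$ we have $\partial_lY_g=\partial_lq_j+O(1)$, where $\partial_lq_j=\varepsilon^{-1}(\Xi_l(\sigma_j)+\partial_lw_j^p)$. Since $|\ell_j|\le C|F_j|$, criticality gives
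$$0=\sum_j\Big[F_j\cdot\big(\Xi_l(\sigma_j)+\partial_lw_j^p\big)+O(\varepsilon|F_j|)\Big].$$
Differentiating the second condition in (6.1) gives
$$\frac1n\sum_j\partial_lw_j^p\cdot\Xi_i(\sigma_j)=-\frac1n\sum_jw_j^p\cdot\partial_l\Xi_i(\sigma_j)=o(1).$$
Therefore $\sum_i\mu_i\big(\int\Xi_i\cdot\Xi_l+o(1)\big)=0$ for every $l$, and so $\mu=0$. Then all $F_j$ and $\ell_j$ vanish, and $Y=Y_g$ has mean curvature $H$.

Schauder estimates on unit strips show that $Y\in C^{2,1/2}$ and $|D^2\varphi|\le C\kappa\rho^{5/4}$. The neck radii are $|b_j|(1+o(1))=\kappa(|T^g(\sigma_j)|+o(1))$.

*Step 4: embeddedness.* Let $\lambda<0$ and let $p$ be simple. Suppose that double points occur along a sequence with $\delta_0\to0$ and $n\to\infty$. Since $\|w\|_*\to0$,
$$q_i-q_j=\varepsilon^{-1}\big(p^g(\sigma_i)-p^g(\sigma_j)\big)+o(1)\operatorname{dist}(i,j).$$
So the two preimages lie in lobes whose indices are a bounded distance apart. After a translation, these lobes converge to a straight row of tangent unit spheres, in $C^1$ away from the points of tangency. Hence both preimages approach the same neck.

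There $Y$ is congruent to $Z_b+\varphi N$, with $b<0$ and $|\varphi|+|D\varphi|\le C\kappa y_b^{5/4}$. Let the preimages be $(s,\theta)$ and $(s',\theta')$, so that $y_b(s)$ and $y_b(s')$ tend to zero. Comparing horizontal components gives $\theta-\theta'\to0$ and $y_b(s)/y_b(s')\to1$. Because $(y_b')^2=(y_b^2-b^2)((1+b)^2-y_b^2)$, it follows that $|s|-|s'|\to0$.

We cannot have $s-s'\to0$, since $y_b$-regularity makes $Y$ injective on parameter discs of a fixed radius. So we may assume $s\ge c$ and $s'\le-c$ for some $c>0$. Since $z_b'\ge|\gamma_b|$, the heights of $Z_b$ at the two points differ by at least $2c|\gamma_b|\asymp\kappa$. But $\varphi=o(\kappa)$ at both points, a contradiction. $\square$

**Proof of Theorem 1.3.** Since $H$ is radial, we may rotate the solution so that $g=I$. The equations for $U$ and for $(w,\mu)$ are then invariant under two operations:

- the rotation $R_{2\varepsilon}$, combined with $j\mapsto j+1$;
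- the reflection in the plane $\mathbf e_1^\perp$, combined with $\theta\mapsto\pi-\theta$.

By uniqueness, so is the solution. Thus all $b_j$ equal one number $b\asymp\pm\kappa$, and the $G_j$ are rotations about $\mathbf e_1$ with $G_{j+1}=R_{2\varepsilon}G_j$. After a further rotation about $\mathbf e_1$, we have $q_j=\varrho\,\omega(\sigma_j)$ for some $\varrho>0$. Condition (5.2) becomes
$$2\varrho\sin\varepsilon\ R_\varepsilon\omega'(\sigma_j)=2h_b\cos\varepsilon\ R_\varepsilon v_j+O(\kappa).$$
Since $\varepsilon^2\le\kappa$, this gives $G_j=R_{\sigma_j}+O(\kappa)$ and $\varepsilon\varrho=h_b+O(\kappa)$.

By Lemma 2.1, $|\partial_ah_a|\asymp\log n$ for $|a/b-1|\le\frac12$. So there is $a$ with
$$h_a=\varepsilon\varrho,\qquad|a/b-1|\le C/\log n .$$
The necks of $X_{n,a}$ are then centred exactly at the points $q_j$.

Around each neck, up to and beyond the two adjacent bulges, compare both $Y$ and $X_{n,a}$ with $q_j+R_{\sigma_j}Z_b$. By Lemma 2.1, both are within $C(|a/b-1|+\varepsilon+\kappa)\,y_b$ of this surface, together with two derivatives. By (G1), $Y$ is a reparametrization of $X_{n,a}+\tilde\varphi N_{n,a}$, where
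$$|\tilde\varphi|_{2,a}\le C\big(|a/b-1|+\varepsilon+\kappa\big)\le C/\log n .\tag{6.3}$$

In particular, Section 3 applies to these solutions. Let $\tilde b_j$ be the parameters given by Proposition 3.2. Comparing the flux in (3.4) with the flux in Lemma 5.2 gives $\tilde b_j=b(1+O(\kappa))$, and hence $h_{\tilde b_j}=h_b+o(\kappa)$. Now (3.7) and (3.9) yield
$$h_b-h_a=A\kappa+\tfrac13\varepsilon^2+o(\kappa).$$
If $\beta=2$ and $A=-\frac13$, the right side is $o(\kappa)$. Then $a/b-1=o(1/\log n)$, and the first inequality in (6.3) gives the last assertion. $\square$
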